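\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Univariate series of walks with long steps]{Classifying the univariate series of quarter plane walks with long steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{enumeration, lattice walks, holonomic functions, kernel method, monodromy}

\begin{document}

\begin{abstract}
We study the length generating functions of quarter plane walks whose steps are arbitrarily long in either the forward or the backward direction. We prove that an infinite group makes the series of walks between two given points non-holonomic, even when the asymptotic exponent is rational. One explicit degenerate situation is left open; it cannot occur when the exponent is an integer. The proof identifies the monodromy at the dominant singularity with the iteration of a circle diffeomorphism. We also show that the group does not govern the series counting all walks. We give a planar model, and a nearest neighbour model in dimension four, for which this series is holonomic although the group is infinite and the complete generating function is not holonomic.
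\end{abstract}

\maketitle

\section*{Introduction}
Mishna~\cite{Mi} classified the quarter plane walks on three nearest neighbour steps. She conjectured that, for any non-singular nearest neighbour step set, the complete generating function is holonomic exactly when the group of the walk is finite. She suggested the same criterion for the counting generating function $W(t)$, and asked what happens for longer steps and in higher dimension. The first conjecture is now a theorem~\cite{BMM,BK,KR}, also with weights~\cite{DEPR}.

Univariate series are harder to classify, since a specialization can remove singularities. For long steps, the one general tool is the criterion of Bostan, Raschel and Salvy~\cite{BRS}: excursions are not holonomic if their asymptotic exponent is irrational. Bostan, Bousquet-M\'elou and Melczer~\cite{BBMM} used it on the models with steps in $\{-2,-1,0,1\}^2$ and an infinite orbit, and sixteen of these resisted. Bonnet and Hardouin~\cite{BH} developed a Galois theory of the orbit, which they use to prove algebraicity. When the exponent is rational, the leading asymptotic term is compatible with holonomy, and a different obstruction is needed.

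We supply such an obstruction for step sets that are long in one of the two directions, forward or backward (Theorem~\ref{thm:main}). If $t$ turns $m$ times around the dominant singularity, the series solves the original kernel problem with one reflection twisted by the $m$th iterate of a circle map. For an infinite group, the dependence on $m$ is not one that a differential equation allows. The result falls short of covering all infinite groups: it omits the step sets of Definition~\ref{def:exc}.

The series $W(t)$ behaves differently. In both of the extensions that Mishna proposed, longer steps and higher dimension, the group criterion for $W(t)$ is false (Theorems~\ref{thm:plane} and~\ref{thm:four}).

Several ideas are borrowed. Lifting the kernel equation to a universal cover comes from~\cite{FIM,KR}. Conformal welding was used for harmonic functions of walks with long steps in~\cite{HRT,Ho}. The surface in Section~\ref{sec:per} is modelled on a construction of Buff and Goncharuk~\cite{BG}.

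\section{Walks and their generating functions}

\subsection{Step sets}
A \emph{step set} is a finite set $\Y\subset\Z^2$ with positive rational weights $a_{ij}$, and $S(x,y)=\sum a_{ij}x^iy^j$. We call it \emph{non-singular} if it generates the group $\Z^2$ and lies in no closed half plane bounded by a line through the origin. It has \emph{small backward steps} if $i,j\geq-1$ for all steps, and \emph{small forward steps} if $i,j\leq1$.

The complete generating function $Q(x,y;t)$ counts walks in $\N^2$ from a point $(i_0,j_0)$, by endpoint and length. We write $E(t)$ for the coefficient of a fixed monomial $x^{i_1}y^{j_1}$ in $Q$. For walks from the origin, we put $W(t)=Q(1,1;t)$. A point is \emph{accessible} if walks lead from it to points arbitrarily far from both axes, and also from such points to it.

\subsection{The fundamental equation}
With small backward steps, a walk can leave the quarter plane only by landing on $i=-1$ or $j=-1$. Hence
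\begin{equation}\label{eq:fund}
xy\,(1-tS)\,Q=P(x,y)-A(x)-B(y),\qquad P=x^{i_0+1}y^{j_0+1}.
\end{equation}
Here $A$ and $B$ are series in $t$ with polynomial coefficients. They count the walks stopped at their first exit, with the endpoint shifted by $(1,1)$.

\subsection{The group of the walk}
Let $\Y$ be non-singular. Then $S$ has a unique critical point $(x_c,y_c)$ in the positive quadrant, where it takes its minimum $\mu$. Define $\theta\in(0,\pi)$ by
\[
\cos\theta=-S_{xy}\big/\sqrt{S_{xx}S_{yy}}\quad\text{at }(x_c,y_c).
\]
For $\eps>0$, the level set $O_\eps=\{S=\mu(1+\eps)\}$ in the positive quadrant is an oval, strictly convex in logarithmic coordinates. Let $\sigma_1$ exchange the ends of each vertical chord of each oval, and let $\sigma_2$ do the same for horizontal chords. These involutions are analytic at $(x_c,y_c)$.

\begin{defn}
The \emph{group of the walk} $G(\Y)$ is the group of germs at $(x_c,y_c)$ generated by $\sigma_1$ and $\sigma_2$.
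\end{defn}

For nearest neighbour steps this is the usual group. For long steps see~\cite{BBMM}. The linear part of $\sigma_2\sigma_1$ is a rotation by $2\theta$.

\begin{defn}\label{def:exc}
A step set is \emph{exceptional} if both of the following hold:
\begin{enumerate}
\item $\theta=p\pi/r$, with $p,r$ coprime and $p\geq2$;
\item for every small $\eps>0$, the map $(\sigma_2\sigma_1)^r$ has a fixed point on $O_\eps$ at which its derivative along $O_\eps$ is $1$.
\end{enumerate}
\end{defn}

A nearest neighbour step set with an infinite group is never exceptional. In that case $\sigma_2\sigma_1$ is a translation on each elliptic level curve, so one periodic point makes all points periodic.

\subsection{Two known results}\label{sec:known}
Put $s=\pi/\theta$. For accessible endpoints, the coefficients of $E(t)$ are $O(\mu^nn^{-1-s})$, and they are of this exact order along an arithmetic progression. This is the local limit theorem of Denisov and Wachtel~\cite[Theorem~6]{DW}; see~\cite{BRS,BBMM} for the reduction and for periodicity. It also applies when the steps generate a proper sublattice of rank two. The upper bound holds with a constant that is polynomial in the endpoint, so it extends to $W(t)$ when $x_c,y_c>1$; see~\cite{Du}. If $Z$ is one of these series and $k=\lceil s\rceil$, it follows that as $t\uparrow1/\mu$,
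\begin{equation}\label{eq:sing}
Z^{(k)}(t)\asymp(1-\mu t)^{s-k}\ \ (s\notin\Z),\qquad
Z^{(k)}(t)\asymp-\log(1-\mu t)\ \ (s\in\Z).
\end{equation}

If $Z$ is holonomic, then it is a $G$-function. By theorems of Chudnovsky, Andr\'e and Katz (see~\cite[\S2.2]{BRS}), its singularities are regular with rational exponents. So, with $\eps=1/(\mu t)-1$, there is a finite expansion
\begin{equation}\label{eq:G}
Z=\sum_{q\in\mathbb Q,\ j\geq0}\eps^q(\log\eps)^jg_{q,j}(\eps),
\end{equation}
where the $g_{q,j}$ are holomorphic at $0$. Comparing with~\eqref{eq:sing} shows that $s$ is rational. This is the criterion of~\cite{BRS}.

\subsection{Main results}
\begin{theorem}\label{thm:main}
Let $\Y$ be non-singular, with small backward steps or with small forward steps. Suppose that $G(\Y)$ is infinite and that $\Y$ is not exceptional. Then, for any two accessible points, $E(t)$ is not holonomic. If moreover the backward steps are small, the origin is accessible and $x_c,y_c>1$, then $W(t)$ is not holonomic.
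\end{theorem}

When $\pi/\theta$ is an integer, as it is for all uncorrelated walks, the first condition in Definition~\ref{def:exc} fails and an infinite group is enough. The next result shows that the statement on $W$ does not extend to $x_c=y_c=1$.

\begin{theorem}\label{thm:plane}
The step set with
\[
S=x^2+\frac{y^2+y+1}{x}+\frac{x+2}{y}
\]
has an infinite group, and neither $Q(x,y;t)$ nor $Q(0,0;t)$ is holonomic for walks from the origin. However, its counting generating function is algebraic:
\[
W(t)=\frac{\xi}{t(3+\xi)}=1+t+4t^2+22t^3+\cdots,\qquad \xi=t(3+2\xi+\xi^2+\xi^3).
\]
\end{theorem}

\begin{theorem}\label{thm:four}
Let $S_+=y+x/y+1/x$ and $S_-=x+y/x+1/y$. Consider walks in $\N^4$ from the origin, with the twelve unweighted nearest neighbour steps
\[
S_+\,x_3x_4+S_-\left(\frac{x_3}{x_4}+\frac{x_4}{x_3}+\frac1{x_3x_4}\right).
\]
Their group is infinite and their complete generating function is not holonomic. The number of walks of length $n$ is $M_n\binom{n}{\lfloor n/2\rfloor}^2$, where $M_n$ is the Motzkin number. In particular, their counting generating function is holonomic.
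\end{theorem}

\section{Counting series which ignore the group}

\subsection{Three substitutions}
\begin{proposition}\label{prop:three}
Let $\Y$ be non-singular with small backward steps. Suppose that for some $c>0$,
\[
S(x,1)=S(1,cx)=S(x,cx)=:L(x).
\]
Let $\xi$ be the non-zero power series in $t$, without constant term, such that $tL(\xi)=1$. Then
\[
W(t)=\frac{(1-\xi)(1-c\xi)}{1-tS(1,1)}.
\]
\end{proposition}

\begin{proof}
The series $\xi$ exists because $L$ has a simple pole at $0$. The pairs $(\xi,1)$, $(1,c\xi)$ and $(\xi,c\xi)$ annihilate the kernel, so~\eqref{eq:fund} gives
\[
A(\xi)+B(1)=\xi,\qquad A(1)+B(c\xi)=c\xi,\qquad A(\xi)+B(c\xi)=c\xi^2.
\]
Hence $A(1)+B(1)=\xi+c\xi-c\xi^2$. Now put $x=y=1$ in~\eqref{eq:fund}.
\end{proof}

The case $S=S_+$ is Regev's enumeration by Motzkin numbers~\cite{Re}. In general the hypothesis is a set of linear conditions on the weights, and it requires no invariance of $S$ under a finite group.

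\subsection{A planar example}
\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Proposition~\ref{prop:three} applies with $c=1$ and
\[
L(x)=x^2+x+2+\frac3x=7+\frac{(x-1)^2(x+3)}{x}.
\]
This gives the formula for $W$. The step set is non-singular, the origin is accessible, $x_c=y_c=1$, and $\theta=\pi/3$. By Theorem~\ref{thm:main}, it remains to show that the group is infinite.

Take $z<1<z'$ near $1$ with $L(z)=L(z')$. The points
\[
(1,z),\ (z,z),\ (z,1),\ (z',1),\ (z',z'),\ (1,z')
\]
lie on one oval and form a closed orbit. Tangent vectors to the oval satisfy $S_x\,dx+S_y\,dy=0$, and each involution preserves $dx$ or $dy$. So the derivative of the return map along the oval is $R(z)/R(z')$, where
\[
R(z)=\frac{S_y}{S_x}(z,z)\,\frac{S_x}{S_y}(z,1)\,\frac{S_x}{S_y}(1,z)=\frac{2(z+1)^3}{(2z^2+z+1)(z+3)}.
\]
We can rewrite this as
\[
\frac1{R(z)}=1+(L(z)-7)\,\frac{z}{2(z+3)(z+1)^3}.
\]
The last fraction has non-zero derivative at $z=1$, so $R(z)\neq R(z')$. Thus $\sigma_2\sigma_1$ has infinite order.
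\end{proof}

\subsection{A nearest neighbour example in dimension four}
\begin{proof}[Proof of Theorem~\ref{thm:four}]
The last two coordinates form a quarter plane walk with steps $(\pm1,\pm1)$, and there are $\binom n{\lfloor n/2\rfloor}^2$ such walks. Each of them prescribes, at every time, whether the first two coordinates take a step of $S_+$ or of $S_-$.

The number of planar walks obeying such a prescription does not depend on the prescription. This is due to Courtiel, Elvey Price and Marcovici~\cite{CEM}; here is a short proof. Shift the quarter plane to $i,j\geq1$. For a sequence $g$ with $g(0)=0$, let
\[
\hat g(i,j)=g(i)+g(j)-g(i+j).
\]
This function vanishes on the axes. It equals $1$ in the quarter plane if $g(i)=1$ for all $i\geq1$. Under the three steps of either $S_+$ or $S_-$, each of $i$, $j$ and $i+j$ changes once by each of $-1,0,1$. So summing $\hat g$ over one step replaces $g(i)$ by $g(i-1)+g(i)+g(i+1)$ for $i\geq1$, whichever set is used. The common number of walks is $M_n$, by Regev's result.

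Both $S_+$ and $S_-$ are invariant under the group of order six generated by $(x,y)\mapsto(y/x,y)$ and $(x,y)\mapsto(x,x/y)$. The function $\chi(i,j)=\sum_g\operatorname{sgn}(g)\,g(x^iy^j)$ vanishes on the axes. Summing it over one step of $S_\pm$ multiplies it by $S_\pm(x,y)$. Therefore
\[
\sum_g\operatorname{sgn}(g)\,g\bigl(xy\,Q(x,y,0,0;t)\bigr)=\chi(1,1)\,E(t),
\]
where $E$ counts excursions with steps $(\pm1,\pm1)$, with weight $S_+(x,y)$ on $(1,1)$ and weight $S_-(x,y)$ on the other three steps.

Take $(x,y)=(2,3)$. Then $\chi(1,1)=xy(1-1/xy)(1-y/x^2)(1-x/y^2)$ is non-zero, and $S_+/S_-=25/23$. For this planar model,
\[
-\cos\theta=\frac{k-1}{k+1},\qquad k=\frac5{\sqrt{23}}.
\]
The Galois conjugate $(k+1)/(k-1)$ exceeds $1$, so $\theta/\pi$ is irrational. By Section~\ref{sec:known}, $E$ is not holonomic, and hence neither is $Q$. Finally, the involutions in $x_3$ and $x_4$ restrict at $(x,y)=(2,3)$ to those of the planar model, and these generate an infinite group.
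\end{proof}

\section{The kernel method around the critical point}

We now turn to Theorem~\ref{thm:main}. Reading walks backwards exchanges the two endpoints and conjugates the group by $(x,y)\mapsto(1/x,1/y)$. So we may assume that the backward steps are small.

\subsection{Normalization}
Rescale $x,y,t$ so that $x_c=y_c=\mu=1$. The weights become a probability distribution. For $0<t<1$, the series $Q$, $A$ and $B$ converge on $|x|,|y|\leq1$.

Let $Z(t)$ be the series under study. We shall use the following description.
\begin{itemize}
\item[$(*)$] $Z$ is a rational function of $t$ plus a finite linear combination, with coefficients rational in $t$, of values and derivatives of $A$ and $B$ at fixed points of the open unit disc. The combination is unchanged by $(A,B)\mapsto(A+c,B-c)$.
\end{itemize}
For $W$, evaluate~\eqref{eq:fund} at the point which was $(1,1)$ before rescaling. For $E$, choose a generic linear form with positive coefficients which is negative on some step. Order the monomials in $x,y$ by this form, and expand $1/(xy(1-tS))$ around the lowest monomial of the denominator. Only finitely many terms lie below any given bound, and their coefficients are Laurent polynomials in $t$. Extracting a coefficient of $Q$ from~\eqref{eq:fund} now gives~$(*)$.

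\subsection{Lifting the group}
Put $\eps=1/t-1$, so that the kernel vanishes on $S=1+\eps$. The Morse lemma gives holomorphic coordinates $(u,v)$ at $(1,1)$, with $v=\bar u$ at real points, such that $S=1+uv$ and
\begin{equation}\label{eq:morse}
\begin{aligned}
\log x&=-c_1(e^{i\theta/2}u+e^{-i\theta/2}v)+O(|u|^2+|v|^2),\\
\log y&=-c_2(e^{-i\theta/2}u+e^{i\theta/2}v)+O(|u|^2+|v|^2),
\end{aligned}
\end{equation}
with $c_1,c_2>0$. The involutions $\sigma_1$ and $\sigma_2$ preserve $uv$, and their linear parts send $u$ to $e^{-i\theta}v$ and $e^{i\theta}v$ respectively. Thus each $u\circ\sigma_j$ is $v$ times a unit.

Choose a determination $\ell$ of $\log\eps$, and parametrize the kernel curve by $u=e^z$, $v=e^{\ell-z}$. We view $x$, $y$ and $P$ as functions of $z$. The involutions lift to involutions
\[
s_1(z)=\ell-z-i\theta+O(|u|+|v|),\qquad s_2(z)=\ell-z+i\theta+O(|u|+|v|).
\]
Let $\varphi=s_2s_1$ and $\tau(z)=z+2\pi i$. The map $\varphi(z)=z+2i\theta+O(|u|+|v|)$ depends only on $\eps$, and it commutes with $\tau$. In contrast,
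\begin{equation}\label{eq:twist}
\text{replacing $\ell$ by $\ell-2\pi im$ replaces $s_j$ by $s_j\tau^m$.}
\end{equation}
If $\eps>0$, the line $\Lambda=\{\Re z=\frac12\Re\ell\}$ covers the oval $O_\eps$ and is invariant under all these maps.

\subsection{Twisted solutions}
Fix a small $\rho>0$, then a much smaller $\delta>0$, and then a much smaller $\eps_0>0$. Let $D=\{|x|<1,\ |x-1|>\delta\}$.

For $|x|=1$ and $t<1$, Rouch\'e's theorem shows that $y(1-tS)$ has exactly one root $y=Y(x)$ in the unit disc. Since $\Y$ generates $\Z^2$, the only point of the torus where $S=1$ is $(1,1)$. Hence $Y$ is holomorphic in $(x,t)$ for $t$ near $1$ and $x$ near the arc
\[
\Gamma=\{|x|=1,\ |x-1|\geq\rho^2\},
\]
and it takes its values in a compact subset of $D$. Define $X(y)$ in the same way.

We consider two kinds of parameter $\ell$, both with $|\eps|<\eps_0$.
\begin{itemize}
\item[(a)] $\Im\ell\in2\pi\Z$. We then take $\eta>0$ small, depending on $\Im\ell$.
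\item[(b)] $|\eps|$ is sufficiently small in terms of $\Im\ell$. We then take $\eta=1$.
\end{itemize}
Let $U_\ell$ be the union of the rectangle
\[
\tfrac12\Re\ell<\Re z<\log\rho,\qquad|\Im z|<\pi,
\]
and the vertical strip
\[
|\Re(z-\ell/2)|<\eta,\qquad|\Im(z-\ell/2)|<\tfrac12|\Im\ell|+2\pi.
\]

\begin{defn}
A \emph{solution of type $\ell$} is a triple $(A,B,H)$, holomorphic on $D$, $D$ and $U_\ell$ respectively, with the following properties.
\begin{itemize}
\item[(S1)] $A(x)+B(Y(x))=P(x,Y(x))$ for $x\in D$ near $\Gamma$, and symmetrically with $X(y)$.
\item[(S2)] $H=A\circ x$ near $z=\log(\rho/2)-i\theta/2$, and $H=P-B\circ y$ near $z=\log(\rho/2)+i\theta/2$.
\item[(S3)] $H\circ s_1=H$ near the fixed point of $s_1$, and $(P-H)\circ s_2=P-H$ near the fixed point of $s_2$.
\end{itemize}
\end{defn}

The relations (S3) propagate along $\Lambda$ and into the rectangle. Composing them gives a relation for every word in $s_1,s_2$. In particular,
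\begin{equation}\label{eq:cocycle}
H\circ\varphi=H+P\circ\varphi-P\circ s_1,
\end{equation}
and this relation depends only on $\eps$.

For real $\ell$, the generating functions $A,B$ are part of a solution. Indeed, by~\eqref{eq:morse}, we have $|x|<1$ on a strip slightly narrower than $|\Im z+\theta/2|<\pi/2$, and $|y|<1$ on a strip slightly narrower than $|\Im z-\theta/2|<\pi/2$. These strips overlap, and~\eqref{eq:fund} gives $A\circ x=P-B\circ y$ on the overlap. This defines $H$ on their union, where (S3) holds. The relations then extend $H$ to $U_\ell$.

\begin{lemma}\label{lem:bdry}
Let $U$ be the disjoint union of $D$, $D$ and $U_\ell$. Given a solution, let $f$ be equal to $A$, $-B$ and $H$ on these three components. Every point of $\partial U$ has a neighbourhood $V$ such that
\[
f=f\circ g+c\quad\text{on }U\cap V.
\]
Here $g$ and $c$ are holomorphic on $V$, the set $g(V)$ is relatively compact in $U$, and $g,c$ do not depend on the solution. They depend holomorphically on $\ell$.
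\end{lemma}

\begin{proof}
At points of $\Gamma$, use (S1). At the other points of $\partial D$, invert~\eqref{eq:morse} on the branch where $|u|\gg|v|$. The corresponding $z$ lies inside the rectangle, because $|\Im z|$ is at most about $(\pi+\theta)/2<\pi$. Use the continuation of (S2).

At a boundary point of the rectangle, a bounded power of $\varphi$ brings $|\Im z|$ down to about $\theta$ or less. If $|u|<\rho/2$, the new point lies in $U_\ell$. Otherwise $x$ or $y$ lies in $D$ at the new point, and we compose with (S2).

At a boundary point of the strip, use a word in $s_1,s_2$ which brings $|\Im z|$ down in the same way. Take the word of odd length if the point is to the left of $\Lambda$, and of even length otherwise. In case (a) the word preserves $\Lambda$. In case (b) it moves $\Lambda$ by $O(|\eps|^{1/2})$. In both cases the image lies in $U_\ell$.
\end{proof}

These relations extend every solution slightly beyond $U$. They also show that the choice of $\eta$ does not matter, and in case (a) they extend $H$ along all of $\Lambda$.

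\begin{proposition}\label{prop:cont}
For every $m\geq0$ and every real $\ell<\log\eps_0$, there is a solution $(A_m,B_m,H_m)$ of type $\ell-2\pi im$. Substituting $A_m,B_m$ in $(*)$ gives the branch $Z_m$ obtained by continuing $Z$ clockwise $m$ times around $\eps=0$.
\end{proposition}

\begin{proof}
Start at a very negative real $\ell$, move vertically by $-2\pi im$, and then move horizontally. All points of this path are of kind (a) or (b). We continue the solution along the path, modulo the addition of constants to $f$.

Fix a point $\ell_0$ of the path and its set $U$. Cover $\partial U$ by finitely many discs $V_j$ as in Lemma~\ref{lem:bdry}. Keeping $U$ and the $V_j$ fixed, we obtain for $\ell$ near $\ell_0$ a holomorphic family of operators
\[
\mathcal L(\ell)f=\bigl((f-f\circ g_j)|_{U\cap V_j}\bigr)_j.
\]
They map the Hilbert space of square integrable holomorphic functions on $U$, modulo constants, to the sum of the corresponding spaces on the sets $U\cap V_j$.

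The norm of $f$ is bounded by a multiple of $\|\mathcal L(\ell_0)f\|$ plus a multiple of its supremum on a compact subset of $U$. By Montel's theorem, $\mathcal L(\ell_0)$ has closed range. If $\mathcal L(\ell_0)f=0$, then $|f|$ attains its supremum inside $U$. So $f$ is constant on one component, and the relations make it the same constant on all three. Thus $\mathcal L(\ell_0)$ has a bounded left inverse $\mathcal M$.

Near $\ell_0$, the function
\[
f_\ell=(\mathcal M\mathcal L(\ell))^{-1}\mathcal M\,(c_j)_j
\]
depends holomorphically on $\ell$. It coincides with the solution of type $\ell$ whenever one exists. If solutions exist for a sequence $\ell\to\ell_0$, the identity theorem shows that $f_\ell$ satisfies all the relations for every $\ell$ near $\ell_0$. The continuation therefore proceeds along the whole path. It starts from the generating functions at real $\ell$, so $(*)$ continues $Z$.
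\end{proof}

\section{Walks which are not holonomic}

\subsection{A jump problem on a circle}
Fix a real $\eps\in(0,\eps_0)$ and the real determination $\ell$. The quotient $\T=\Lambda/\varphi$ is an analytic circle. The map $\tau$ induces an analytic diffeomorphism of $\T$. Its rotation number $\alpha(\eps)$ is continuous in $\eps$ and tends to $\pi/\theta$ as $\eps\to0$. The map $\iota_m=s_1\tau^m$ induces an orientation reversing involution of $\T$.

In the quotient by $\varphi$ of the region to the right of $\Lambda$, let $\A$ be the annulus bounded by $\T$ and by an analytic loop near $|u|=\delta^2$. We call the side of $\T$ containing $\A$ the \emph{outer} side. The modulus of $\A$ tends to infinity as $\eps\to0$, so we may assume that it is large.

Put $f_m=H_m-H_0$. By~\eqref{eq:cocycle}, this is a function on $\A\cup\T$. By~\eqref{eq:twist}, we have $H_m\circ\iota_m=H_m$. Hence, on $\T$,
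\begin{equation}\label{eq:jump}
f_m\circ\iota_m-f_m=J_m,\qquad J_m=H_0-H_0\circ\tau^m=\sum_{k=0}^{m-1}h\circ\tau^k.
\end{equation}
Here $h=H_0-H_0\circ\tau$ is an analytic function on $\T$, and $h\circ\iota_1=-h$.

The triple $(A_m-A_0,B_m-B_0,f_m)$ satisfies (S1), (S2) and~\eqref{eq:cocycle} with $P=0$. Call any such triple $(A,B,f)$ \emph{homogeneous}. Let $\gamma$ be a loop going once around $\A$. The relations of Lemma~\ref{lem:bdry} at $\partial D$ and at $|u|=\rho$ involve only points beyond $\gamma$. So we have a maximum principle:
\begin{equation}\label{eq:max}
\text{$|A|$, $|B|$, and $|f|$ beyond $\gamma$, are at most $\textstyle\max_\gamma|f|$.}
\end{equation}

Gluing $\T$ to itself by $\iota_m$ turns $\A\cup\T$ into a disc $\Delta_m$. Let $w_m$ map $\Delta_m$ conformally onto the unit disc. We normalize it by sending a fixed point of $\T$ to $0$ and a fixed point of the outer boundary to $1$, both chosen independently of $m$. Since $\A$ has large modulus, Gr\"otzsch's estimate~\cite{Ah} puts $w_m(\T)$ in $|w|<1/4$.

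Let $N_m(w)$ be the part with negative exponents of the Laurent series of $f_m$ in $1/4<|w|<1$. We write $\|\cdot\|$ for the supremum on $|w|\geq1/2$.

\begin{lemma}\label{lem:cauchy}
We have
\begin{equation}\label{eq:N}
N_m(w)=-\frac1{4\pi i}\oint_\T\log\Bigl(1-\frac{w_m}{w}\Bigr)\,dJ_m.
\end{equation}
After subtracting a constant, the triple $(A_m-A_0,B_m-B_0,f_m)$ is bounded by $3\|N_m\|$ beyond the loop $|w|=1/2$. In particular $|Z_m-Z_0|\leq C\|N_m\|$, where $C$ does not depend on $m$.
\end{lemma}

\begin{proof}
Let $\Phi=\log(1-w_m/w)$. Cauchy's formula and an integration by parts give $2\pi i\,N_m=\oint\Phi\,df_m$. The involution $\iota_m$ fixes $\Phi$ and reverses the orientation. By~\eqref{eq:jump},
\[
\oint\Phi\,df_m=-\oint\Phi\,df_m-\oint\Phi\,dJ_m,
\]
which proves~\eqref{eq:N}.

Write $f_m=c+F+N_m$, where $F$ is holomorphic in the unit disc and $F(0)=0$. Let $M$ be the maximum of $|F|$ on the unit circle. By the Schwarz lemma, $|f_m-c|\leq M/2+\|N_m\|$ on $|w|=1/2$. Now~\eqref{eq:max} gives
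\[
M-\|N_m\|\leq M/2+\|N_m\|,
\]
so $M\leq4\|N_m\|$. The bounds follow from~\eqref{eq:max} and~$(*)$.
\end{proof}

\subsection{Irrational rotation numbers}
\begin{proposition}\label{prop:irr}
If $\alpha=\alpha(\eps)$ is Diophantine, then $Z_m$ is bounded. Moreover, $Z_m\to Z_0$ along every sequence for which $m\alpha\to0$ modulo $1$.
\end{proposition}

\begin{proof}
By the theorem of Herman and Yoccoz~\cite{Yo}, $\tau$ is analytically conjugate to the rotation by $\alpha$. The involution $\iota_1$ conjugates $\tau$ to $\tau^{-1}$, so it preserves the unique invariant probability measure. As $h\circ\iota_1=-h$, the function $h$ has mean zero. Since $\alpha$ is Diophantine, Fourier series give an analytic function $\Psi$ on $\T$ with $h=\Psi-\Psi\circ\tau$.

Then $J_m=\Psi-\Psi\circ\tau^m$. Its total variation is bounded, and it tends to $0$ when $m\alpha\to0$ modulo $1$. By~\eqref{eq:N}, $\|N_m\|$ is at most a constant times this variation. Apply Lemma~\ref{lem:cauchy}.
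\end{proof}

\subsection{Periodic points}\label{sec:per}
Suppose now that $\alpha(\eps)=r/p$ in lowest terms, and that $T=\tau^p$ is not the identity of $\T$. Then $T$ has a finite, non-empty set of fixed points. A fixed point is \emph{parabolic} if its multiplier is $1$, and \emph{hyperbolic} otherwise. We say that $T$ is hyperbolic if all its fixed points are. We use the Koenigs and Fatou coordinates at these points; see~\cite[\S\S8, 10]{Mil}.

On each arc $I$ between consecutive fixed points, the iterates of $T$ converge to one end of $I$, which we call its attracting end. The Fatou coordinate at that end, or the suitably scaled logarithm of the Koenigs coordinate, gives an analytic diffeomorphism $\nu:I\to\mathbb R$ with $\nu\circ T=\nu+1$. The map $\tau$ commutes with $T$, and $s_1$ conjugates $T$ to its inverse. Therefore
\begin{equation}\label{eq:time}
\nu\circ\tau^k=\nu+k/p+O(1),\qquad \nu\circ\iota_m=-\nu-m/p+O(1),
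\end{equation}
uniformly in $k$ and $m$. We take the point of $\T$ used to normalize $w_m$ to be non-periodic.

\begin{lemma}\label{lem:neck}
There is $c>0$ such that, for $K$ large and $K\leq cm$, the image under $w_m$ of
\[
\{z\in\T:\ -3m/(4p)\leq\nu(z)<-K\}
\]
has diameter $O(K^{-c})$. If $T$ is hyperbolic, the diameter is $O(e^{-cK})$. Moreover, $w_m$ converges as $m\to\infty$, on $\A$ and at all non-periodic points of $\T$.
\end{lemma}

\begin{proof}
We build a surface $\Sigma$, independent of $m$, by attaching half planes to $\A$.
\begin{itemize}
\item If the attracting end of an arc $I$ is parabolic, attach along $I$ the half plane of the coordinate $\nu$ which corresponds to the inner side of $\T$.
\item At a hyperbolic attracting point, attach the inner half plane of the Koenigs coordinate, along that point and its two adjacent arcs.
\end{itemize}
The result is an annulus, and one of its ends is the outer boundary of $\A$. The other end is a cycle of finitely many pieces. These are the neighbourhoods of infinity in the attached half planes, and half discs in $\A$ around the fixed points that are not hyperbolic attracting.

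Give the first kind of piece the metric $|d\nu|$, and the second kind the metric $|dz|/|T(z)-z|$. Both metrics are conformal. They are comparable along the seams, by the asymptotic form of the Koenigs and Fatou coordinates. Up to bounded distortion, a piece is a half strip if it comes from a hyperbolic point, and a sector of angle at least $\pi$ if it comes from a parabolic point.

Interpolating across each piece, we obtain a proper Lipschitz function $\kappa$ on this end which equals $|\nu|$ on the seams and is comparable to the distance along each piece. Let $\Sigma^K$ be the annulus obtained by removing $\{\kappa>K\}$ from $\Sigma$. The part of the end where $\kappa\leq K$ has area $O(K^2)$, and area $O(K)$ if $T$ is hyperbolic. The length--area method~\cite{Ah}, applied with $\log\kappa$ in general and with $\kappa$ in the hyperbolic case, gives
\begin{equation}\label{eq:mod}
\operatorname{mod}\Sigma^K\geq c\log K,\qquad\text{respectively}\qquad\operatorname{mod}\Sigma^K\geq cK.
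\end{equation}

We claim that $\Sigma^K$ embeds conformally in $\Delta_m$ when $K\leq cm$ and $c$ is small. On $\A$, use the identity. On an attached half plane, write $m=pn+j$ with $0\leq j<p$. The map $T^n$ is a translation or a dilation in the coordinate of the half plane. It carries the part belonging to $\Sigma^K$ into the domain of the local coordinate at the attracting point, on the inner side of $\T$. The map $s_1\tau^j$ then carries this part into $\A$, close to a fixed point, where $\kappa$ is at least a constant times $m$. The composite is $\iota_m$ on the boundary, so it agrees with the gluing that defines $\Delta_m$.

For small $c$, these images avoid $\A\cap\Sigma^K$. They are also pairwise disjoint, since they lie either near different fixed points or within distance $O(K)$ of the two different sides of a sector. This proves the claim.

By~\eqref{eq:time}, the embedded annulus can meet $\T$, away from the fixed points, only where $\nu\geq-K$ or $\nu\leq K-m/p+O(1)$. So it separates the set in the statement from the outer boundary. Gr\"otzsch's estimate and~\eqref{eq:mod} give the bounds on the diameter.

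Finally, \eqref{eq:mod} shows that $\Sigma$ is a punctured disc. Every limit of the normalized maps $w_m$ is univalent on $\Sigma$ and sends the outer boundary to the unit circle. It therefore extends over the puncture to a conformal map onto the unit disc. The normalization determines this map, so $w_m$ converges.
\end{proof}

\begin{proposition}\label{prop:rat}
Under the hypotheses of this subsection, $Z_m=o(m)$. If $T$ is hyperbolic, then $Z_m$ converges as $m\to\infty$.
\end{proposition}

\begin{proof}
By~\eqref{eq:jump} and~\eqref{eq:N}, we have $N_m=\sum_{k=0}^{m-1}N_{m,k}$, where
\[
N_{m,k}(w)=-\frac1{4\pi i}\oint_\T\log\Bigl(1-\frac{w_m\circ\tau^{-k}}{w}\Bigr)\,dh.
\]
Change variables by $\iota_1$, and use $h\circ\iota_1=-h$ and $\tau^{-k}\iota_1=\iota_m\tau^{k+1-m}$. This gives $N_{m,k}=N_{m,m-1-k}$. So it is enough to consider $k\leq m/2$.

Let $k$ be large, and put $K=c'k$ with $c'>0$ small. By~\eqref{eq:time}, the map $\tau^{-k}$ sends $\{|\nu|\leq K\}$ into the set of Lemma~\ref{lem:neck}. Thus the logarithm in the integral is nearly constant on $\{|\nu|\leq K\}$. This constant contributes nothing, because $\oint dh=0$. On the rest of $\T$ the logarithm is bounded, and the length of this remaining set tends to $0$ as $K\to\infty$. The length is exponentially small if $T$ is hyperbolic. Therefore
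\[
\sup_{m\geq2k}\|N_{m,k}\|\longrightarrow0\qquad(k\to\infty),
\]
and the convergence is exponential if $T$ is hyperbolic. Hence $\|N_m\|=o(m)$, and Lemma~\ref{lem:cauchy} gives $Z_m=o(m)$.

Now let $T$ be hyperbolic. For fixed $k$, the term $N_{m,k}$ converges as $m\to\infty$, since $w_m$ does. By the exponential bound, $N_m$ converges as well. By Lemma~\ref{lem:cauchy}, the homogeneous triples $(A_m-A_0,B_m-B_0,f_m)$ are bounded modulo constants.

Take two subsequential limits of these triples. Their Laurent series in the limiting coordinate have the same negative part. Their difference is a homogeneous triple with negative part zero, so it is constant, by the estimate in the proof of Lemma~\ref{lem:cauchy}. By~$(*)$, the sequence $Z_m$ converges.
\end{proof}

\subsection{The end of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $Z$ is holonomic. By Section~\ref{sec:known}, $\pi/\theta=r/p$ is rational; we take $r$ and $p$ coprime. Decrease $\eps_0$ so that~\eqref{eq:G} holds for $0<|\eps|<\eps_0$. If $q_0$ is a common denominator of the exponents in~\eqref{eq:G}, then
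\begin{equation}\label{eq:poly}
\text{$Z_m(\eps)$ is a polynomial in $m$ on each residue class modulo $q_0$.}
\end{equation}
We cannot have $Z_1=Z_0$ for uncountably many $\eps\in(0,\eps_0)$. Otherwise $Z$ would be single valued, hence meromorphic, at $\eps=0$, and this contradicts~\eqref{eq:sing}.

Suppose first that $\alpha(\eps)$ is not constant on $(0,\eps_0)$. By continuity, it is Diophantine for uncountably many $\eps$. For such an $\eps$, Proposition~\ref{prop:irr} and~\eqref{eq:poly} show that $Z_m$ has period $q_0$. Choose a sequence of integers $m\equiv1\pmod{q_0}$ with $m\alpha\to0$ modulo $1$. Proposition~\ref{prop:irr} gives $Z_1=Z_0$, which is a contradiction.

So $\alpha(\eps)=r/p$ for all $\eps\in(0,\eps_0)$. The fixed points of $T$ correspond to those of $(\sigma_2\sigma_1)^r$ on $O_\eps$, with inverse multipliers. If $T$ were the identity for a sequence $\eps\to0$, then the analytic germ $(\sigma_2\sigma_1)^r$ would be the identity and the group would be finite. Hence Proposition~\ref{prop:rat} applies to all small $\eps$.

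Since $Z_m=o(m)$, statement~\eqref{eq:poly} shows that $Z_m$ has period $q_0$. So $Z$ is a Puiseux series in $\eps$. If $p=1$, this contradicts the logarithm in~\eqref{eq:sing}.

Let $p\geq2$. Since $\Y$ is not exceptional, $T$ is hyperbolic for some small $\eps$, and therefore for an interval of values of $\eps$. On this interval the periodic sequence $Z_m$ converges, so $Z_1=Z_0$. This is again a contradiction.
\end{proof}

\section{Prospects for general criteria}
For an exceptional step set with an infinite group, the proof still shows that a holonomic $E(t)$ must be a Puiseux series at its dominant singularity. What is missing is the convergence of $Z_m$, because the decay in Lemma~\ref{lem:neck} is only polynomial at a parabolic point. We do not know whether such step sets exist. We also do not treat steps that are long in both directions. There the fundamental equation has more boundary series, and the maximum principle~\eqref{eq:max} is not available.

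\begin{conjecture}
For every non-singular step set with an infinite group, the series of walks between two accessible points is not holonomic.
\end{conjecture}

Theorems~\ref{thm:plane} and~\ref{thm:four} show that $W(t)$ needs a different criterion. The proof of Proposition~\ref{prop:three} uses only a chain of points on the kernel curve which joins the line $x=1$ to the line $y=1$. It would be interesting to know whether such chains account for every planar model with an infinite group and a holonomic counting series.

\end{document}
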